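\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\ZT}{\mathbb{Z}/2}
\newcommand{\SLC}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BX}{\overline{\mathcal{X}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BM}{\overline{\mathcal{M}}}
\newcommand{\MZ}{\mathcal{M}_{\ZT}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MT}{\mathcal{T}}
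\newcommand{\BXi}{\overline{\Xi}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Transversals and the Morgan--Shalen compactification]
{Closed transversals, $\ZT$ harmonic 1-forms, and the Morgan--Shalen compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Wentworth and Zhang proved that the Morgan--Shalen compactification of the
$\SLC$ character variety of a closed 3-manifold maps continuously onto Taubes'
compactification by $\ZT$ harmonic 1-forms. We give a short proof that needs no
convergence, uniqueness or singular-set theory for harmonic maps to
$\R$--trees. The maximum principle shows that the limiting length function is
computed by the closed transversals of the limiting form. A length--area
inequality then shows that only one form can have this property.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented Riemannian 3-manifold $(M,g)$, with universal
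cover $\tM$ and fundamental group $\Gamma$. The variety $\cX$ of $\SLC$
characters of $\Gamma$ can be compactified in two ways. Morgan and Shalen
\cite{MS} construct a compactification $\BX$ whose boundary points are
projective classes of length functions of $\Gamma$--actions on $\R$--trees.
The other construction is analytic. Donaldson \cite{Do} and Corlette \cite{Co}
give a homeomorphism $\Xi$ from $\cX$ to the moduli space $\MM$ of solutions of
\begin{equation}\label{eq:flat}
F_A=\tfrac12[\phi,\phi],\qquad d_A\phi=0,\qquad d_A^*\phi=0,
\end{equation}
where $A$ is an $\mathrm{SU}(2)$ connection and $\phi$ is a 1-form with values
in the adjoint bundle. Taubes \cite{T1} showed that divergent sequences of
solutions have rescaled limits in the space $\MZ$ of $\ZT$ harmonic 1-forms of
unit norm. Adding these limits gives a compactification $\BM$.

Taubes \cite[Sec.~1c]{T1} proposed that the two boundaries are related through
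the harmonic maps to trees found by Daskalopoulos, Dostoglou and Wentworth
\cite{DDW1}, who had treated surfaces in \cite{DDW2}. The proposal was carried
out by He, Wentworth and Zhang \cite{HWZ}. To a projective length function
$[\ell]$ they attach the normalized gradient $\MH([\ell])$ of an equivariant
harmonic map to a tree with length function $\ell$ (Definition~\ref{def:H}).
They let $\BXi$ be $\Xi$ on $\cX$ and $\MH$ on $\partial\BX$, and prove the
following.

\begin{theorem}[{\cite[Thm.~1.1]{HWZ}}]\label{thm:main}
$\BXi$ is a well-defined, continuous map of $\BX$ onto $\BM$.
\end{theorem}

This article gives a simpler proof, based on a description of $\MH$ in which
neither trees nor harmonic maps appear. Say that a $\ZT$ harmonic 1-form $\bv$
\emph{realizes} a function $\ell$ on the conjugacy classes of $\Gamma$ if
$\ell(c)\le\int_c|\bv|$ for every loop $c$, with equality when $c$ is transverse
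to $\ker\bv$ (Definition~\ref{def:realize}).

\begin{theorem}\label{thm:char}
For $[\ell]\in\partial\BX$, the form $\MH([\ell])$ is the only element of $\MZ$
that realizes a positive multiple of $\ell$.
\end{theorem}

The argument has two steps. In Section~\ref{sec:area} we follow the flow of the
vector field dual to $\bv$, which preserves volume. Almost every orbit recurs
and can be closed up to a transverse loop. Averaging over the orbits gives
$\int|\bv|^2\le\int|\langle\bv,\bv'\rangle|$ whenever $\bv$ and $\bv'$ realize
the same function, and by symmetry $\bv=\bv'$. In Section~\ref{sec:limit} we show that a
Taubes limit realizes the corresponding Morgan--Shalen limit. The proof applies
the maximum principle to one scalar function, built from a smooth harmonic map
to $\HH$. These two steps already extend $\Xi$ to a continuous surjection
$\BX\to\BM$. The same averaging inequality identifies the extension with $\BXi$.

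The proof in \cite{HWZ} relies on the convergence theorem of \cite{DDW1}, the
regularity theory of Gromov--Schoen \cite{GS} and Sun \cite{Su}, the
rectifiability theorem of Dees \cite{De}, the uniqueness theorem of Mese
\cite{Me}, and the fact that the zero locus of a $\ZT$ harmonic form has
codimension two \cite{T2}. We use none of these, and no result of \cite{HWZ}.
Our inputs are those that enter the statement: the homeomorphism $\Xi$, the
compactness theorem that defines $\BM$, and the facts from \cite{CM,KS1,KS2}
that set up the definition of $\MH$. The last group is used only to identify
our boundary map with $\MH$. In \cite{HWZ} the map $\MH$ is also constructed on
length functions outside $\partial\BX$, for the sake of existence results on
Haken manifolds. That extension plays no part in Theorem~\ref{thm:main}, and we
do not reprove it.

For completeness we also recover the companion theorem on leaf spaces. Let
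$\MT_\bv$ be the metric quotient of $\tM$ by the pseudo-metric
$d_\bv(x,y)=\inf_c\int_c|\bv|$, where $c$ runs over paths from $x$ to $y$. Let
$\pi_\bv:\tM\to\MT_\bv$ be the projection.

\begin{theorem}[{\cite[Thm.~1.2]{HWZ}}]\label{thm:leaf}
Let $\bv\in\partial\BM$, and let $u:\tM\to\MT$ be an equivariant harmonic map to
a complete $\Gamma$--tree with $\nabla u=\bv$. Then $\MT_\bv$ is an $\R$--tree,
and $u=f\circ\pi_\bv$ for a unique map $f$. Moreover, $f$ is $1$--Lipschitz,
$\pi_\bv$ is harmonic, and $\nabla\pi_\bv=\nabla u$.
\end{theorem}

The hypothesis holds for the unit energy harmonic map attached by \cite{DDW1} to
a sequence converging to $[\ell]$, when $\MH([\ell])=\bv$; see
Section~\ref{sec:identify}.

Several of the ideas have classical sources. Proposition~\ref{prop:area} is a
version of the length--area argument behind the heights theorem of
Marden--Strebel \cite{MaS} and Gardiner's minimal norm property \cite{Ga} for
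quadratic differentials. Producing closed transversals by recurrence goes back
to Calabi \cite{Ca}, and Chen, He and Yan \cite{CHY} have shown that $\ZT$
harmonic forms have closed transversals through every point off the zero locus.
On surfaces, Lemma~\ref{lem:geodesic} corresponds to the estimates of Wolf
\cite{Wo} and Minsky \cite{Mi} for harmonic maps of high energy. Our proof of it
uses instead the vanishing viscosity argument of Crandall--Lions \cite{CL}. The
limiting tree is built as in Bestvina \cite{Be} and Paulin \cite{Pa}. The proof
that $\MT_\bv$ is a tree adapts Wenger \cite{We} and Wenger--Young \cite{WY}.

\section{The two compactifications and the boundary map}\label{sec:review}

In this section we fix the definitions and state the results that we quote.
All paths are piecewise $C^1$. Tensors on $M$ and their lifts to $\tM$ are
denoted by the same letter.

\subsection{The Morgan--Shalen compactification}
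Let $C$ be the countable set of conjugacy classes of $\Gamma$. Let
$\mathbb P(C)$ be the space of nonzero functions $C\to[0,\infty)$, with the
topology of pointwise convergence, modulo positive scalars. For a representation
$\rho$ put
\[
\vartheta(\rho)(\gamma)=\log\bigl(|\tr\rho(\gamma)|+2\bigr).
\]
The space $\BX$ is the closure of the graph of $[\vartheta]$ in
$\cX^+\times\mathbb P(C)$, where $\cX^+$ is the one-point compactification. It is
Hausdorff and first countable, and $\cX$ is open and dense in it. A sequence
$\rho_i\in\cX$ converges to $[\ell]\in\partial\BX$ exactly when it leaves every
compact set and $[\vartheta(\rho_i)]\to[\ell]$.

\subsection{$\ZT$ harmonic 1-forms and Taubes' compactification}

\begin{definition}
A \emph{$\ZT$ harmonic 1-form} consists of a closed set $Z\subsetneq M$ and a
two-valued 1-form $\bv$ on $M\setminus Z$ such that:
\begin{enumerate}
\item locally $\bv=\pm v$, where $v$ is nowhere zero and $dv=d^*v=0$;
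\item $|\nabla\bv|\in L^2(M\setminus Z)$;
\item $|\bv|$, extended by zero over $Z$, is H\"older continuous on $M$.
\end{enumerate}
The set of such forms with $\|\bv\|_{L^2}=1$ is denoted by $\MZ$.
\end{definition}

In \cite{HWZ}, condition (3) is phrased as a decay rate for $\int_{B_r}|\bv|^2$,
which is equivalent by \cite[Lem.~4.6]{T2}. We shall need only the continuity of
$|\bv|$.

Let $q=[A,\phi]\in\MM$, and let $\rho$ be the holonomy of $A+i\phi$, so that
$\Xi(\rho)=q$. The equations \eqref{eq:flat} provide a smooth
$\rho$--equivariant harmonic map $u:\tM\to\HH$ \cite{Do,Co}. With a suitable
scaling of the inner product on $\mathfrak{su}(2)$, it satisfies
$u^*g_{\HH}=\langle\phi\otimes\phi\rangle$. Put
\[
r(q)=\|\phi\|_{L^2},\qquad
\tau(q)=r(q)^{-2}\,u^*g_{\HH}\quad\text{if }r(q)>0 .
\]
For $\bv\in\MZ$ put $r(\bv)=\infty$ and $\tau(\bv)=\bv\otimes\bv$. The union
$\MM\sqcup\MZ$ is topologized so that $\MM$ is an open subspace and the sets
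\[
U_\epsilon(\bv)=\{q:\ r(q)>1/\epsilon,\ \|\tau(q)-\bv\otimes\bv\|_{C^0}<\epsilon\}
\]
form a neighborhood basis at $\bv$. The space $\BM$ is the closure of $\MM$.

\begin{theorem}[{\cite[Thm.~1.1a]{T1}, \cite[Thm.~1.28]{WZ}}]\label{thm:taubes}
Let $q_i=[A_i,\phi_i]\in\MM$ and $r_i=r(q_i)$. If $r_i$ is bounded, a subsequence
converges in $\MM$. If $r_i\to\infty$, there is $\bv\in\MZ$ such that, along a
subsequence:
\begin{enumerate}
\item $|\phi_i|/r_i\to|\bv|$ uniformly on $M$;
\item on compact subsets of $M\setminus Z$ and up to gauge, $\phi_i/r_i$
converges weakly in $W^{2,2}$, hence uniformly, to a limit that is locally
$v\otimes\sigma$ with $\bv=\pm v$ and $|\sigma|=1$.
\end{enumerate}
\end{theorem}

In the second case $q_i\to\bv$ in $\BM$ along the subsequence. Indeed,
$\tau(q_i)\to\bv\otimes\bv$ uniformly on $\{|\bv|\ge\epsilon\}$ by (2), and on
the complement both tensors are eventually $O(\epsilon^2)$ by (1).

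\subsection{$\R$--trees and the map $\MH$}\label{sec:trees}
This subsection is not used before Section~\ref{sec:identify}.
A \emph{$\Gamma$--tree} is an $\R$--tree $\MT$ with an isometric action of
$\Gamma$. Its length function is $\ell_\MT(\gamma)=\inf_x d_\MT(x,\gamma x)$. A
length function is \emph{abelian} if it equals $|\mu|$ for a homomorphism
$\mu:\Gamma\to\R$. We recall three facts from \cite[Ch.~2]{Ch} and
\cite[Secs.~1--3]{CM}.
\begin{itemize}
\item[(T1)] Write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. A path-connected
metric space is an $\R$--tree if and only if
$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}$ for all $o,x,y,z$.
\item[(T2)] If $\ell_\MT(\gamma)>0$, then $\gamma$ translates a line in $\MT$ by
$\ell_\MT(\gamma)$.
\item[(T3)] If $\ell=\ell_\MT$ is non-abelian, then $\MT$ has a unique minimal
invariant subtree. This subtree has length function $\ell$, has no fixed end, and
is determined by $\ell$ up to equivariant isometry. We write $\MT_\ell$ for its
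completion.
\end{itemize}

An equivariant map from $\tM$ to a complete $\Gamma$--tree $\MT$ is
\emph{harmonic} if it minimizes the Korevaar--Schoen energy $E$ on a fundamental
domain among equivariant maps. Harmonic maps are Lipschitz
\cite[Thm.~2.4.6]{KS1}, and they exist if $\MT$ has no fixed end
\cite[Sec.~2.3]{KS2}. For an equivariant Lipschitz map $w:\tM\to\MT$, the formula
\[
N_w(\xi)=\limsup_{t\to0}\frac{d_\MT\bigl(w(x),w(\exp_x t\xi)\bigr)}{|t|},
\qquad \xi\in T_x\tM,
\]
defines a Borel function on $TM$. By \cite[Secs.~1.9 and 2.3]{KS1} there is a
bounded, measurable, nonnegative symmetric 2-tensor $G_w$ on $M$ such that
\begin{equation}\label{eq:tensor}
G_w(Y,Y)=N_w(Y)^2\ \text{ a.e.},\qquad E(w)=\int_M\tr G_w ,
\end{equation}
for every smooth local vector field $Y$. We write $\nabla w=\bv$ to mean that
$G_w=\bv\otimes\bv$ almost everywhere. Where $w$ is a smooth function $h$
followed by an isometric embedding of an interval, we have $G_w=dh\otimes dh$.
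So this agrees with the convention $\nabla w=\pm dh$ of \cite{HWZ}.

\begin{definition}[{\cite[Sec.~6.1]{HWZ}}]\label{def:H}
Let $[\ell]\in\partial\BX$. If $\ell=|\mu|$ is abelian, then
$\MH([\ell])=\pm v_\mu/\|v_\mu\|_{L^2}$, where $v_\mu$ is the harmonic 1-form with
periods $\mu$. Otherwise $\MH([\ell])=\nabla w/E(w)^{1/2}$, where
$w:\tM\to\MT_\ell$ is an equivariant harmonic map.
\end{definition}

In the second case we do not assume that $\nabla w$ exists as a $\ZT$ harmonic
1-form, or that it is independent of $w$. Both facts are proved in
Section~\ref{sec:identify}.

\section{Closed transversals and a length--area inequality}\label{sec:area}

In this section we show that a $\ZT$ harmonic 1-form $\bv$ is determined by any
function that it realizes.

For a path $c$ write $\int_c|\bv|=\int|\bv(\dot c)|\,dt$. We call $c$ a
\emph{transversal} if it avoids $Z$ and there is a continuous branch $v$ of $\bv$
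along $c$ with $v(\dot c)>0$. At a corner this is required of both one-sided
derivatives. A \emph{closed transversal} is a loop whose periodic extension is a
transversal. For $\ell:C\to[0,\infty)$ and a loop $c$ in $M$, let $\ell(c)$ be the
value of $\ell$ on the free homotopy class of $c$.

\begin{definition}\label{def:realize}
The form $\bv$ \emph{realizes} $\ell$ if $\ell(c)\le\int_c|\bv|$ for every loop
$c$ in $M$, with equality for every closed transversal.
\end{definition}

Let $\hM\to M\setminus Z$ be the double cover whose points are the values of
$\bv$. It has finite volume, and on it $\bv$ becomes a single-valued harmonic
1-form $\hat v$. The dual vector field $X=\hat v^\sharp$ is divergence free, so
its local flow $\Phi_t$ preserves volume.

\begin{lemma}\label{lem:complete}
Almost every orbit of $X$ is defined for all time.
\end{lemma}

\begin{proof}
Let $T(x)\in(0,\infty]$ be the forward lifetime of the orbit of $x$. The sets
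$\{|\bv|\ge\epsilon\}\subset\hM$ are compact, so if $T(x)<\infty$ then
$\log|\bv|\to-\infty$ along the orbit. Since
$\bigl|X\log|\bv|\bigr|\le|\nabla\bv|$, this forces
$\int_0^{T(x)}|\nabla\bv|(\Phi_tx)\,dt=\infty$. On the other hand, $\Phi_t$ is
injective and volume preserving on $\{T>t\}$, so for every $n$
\[
\int_{\hM}\int_0^{\min\{n,T(x)\}}|\nabla\bv|(\Phi_tx)\,dt\,dx
\le n\int_{\hM}|\nabla\bv|<\infty .
\]
Thus $\{T\le n\}$ is a null set. The same argument applies to $-X$.
\end{proof}

\begin{proposition}\label{prop:area}
Suppose that $\bv$ realizes $\ell$. Let $N:TM\to[0,\infty)$ be a Borel function,
bounded on unit vectors, with $N(t\xi)=|t|N(\xi)$. If
$\ell(c)\le\int N(\dot c)\,dt$ for every loop $c$, then
\[
\int_M|\bv|^2\le\int_M N(\bv^\sharp).
\]
In particular, taking $N=0$ shows that $\ell\not\equiv0$.
\end{proposition}

\begin{proof}
Consider the bounded function $k=N(X)-|\bv|^2$ on $\hM$. We must show that
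$\int k\ge0$. By Lemma~\ref{lem:complete} and Birkhoff's theorem, the average
$\bar k(x)=\lim_{T\to\infty}\frac1T\int_0^Tk(\Phi_tx)\,dt$ exists almost
everywhere, and $\int\bar k=\int k$. By Poincar\'e's theorem, almost every $x$ is
recurrent. It therefore suffices to prove $\bar k(x)\ge0$ at each recurrent point
$x$ where the average exists.

Take a small coordinate ball $B$ centered at $x$ in which $\hat v=dx_1$. The open
half-ball $B^-=B\cap\{x_1<0\}$ contains $\Phi_{-s}x$ for small $s>0$. Since $x$ is
recurrent, there are times $T_j\to\infty$ with $\Phi_{T_j}x\in B^-$. Follow the
orbit from $x$ to $\Phi_{T_j}x$, and return to $x$ along the coordinate segment.
The form $\hat v$ is positive on both pieces, so this loop projects to a closed
transversal $c_j$ in $M$. Hence
\[
\int_0^{T_j}|\bv|^2(\Phi_tx)\,dt\le\int_{c_j}|\bv|=\ell(c_j)
\le\int_0^{T_j}N(X)(\Phi_tx)\,dt+K,
\]
where $K$ bounds the contribution of the segment and does not depend on $j$.
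Dividing by $T_j$ gives $\bar k(x)\ge0$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $\bv,\bv'\in\MZ$ realize $\ell$ and $\lambda\ell$ respectively, with
$\lambda>0$, then $\bv=\bv'$.
\end{corollary}

\begin{proof}
By symmetry we may assume $\lambda\ge1$. Then Proposition~\ref{prop:area} applies
with $N(\xi)=|\bv'(\xi)|$ and gives $\int|\langle\bv,\bv'\rangle|\ge1$. Therefore
\[
\int_M\min_\pm|\bv\pm\bv'|^2=2-2\int_M|\langle\bv,\bv'\rangle|\le0 .\qedhere
\]
\end{proof}

\section{Limits of harmonic maps to $\HH$}\label{sec:limit}

In this section we prove that a Taubes limit realizes the Morgan--Shalen limit.

\begin{proposition}\label{prop:limit}
Let $\rho_i\in\cX$, and suppose that $q_i=\Xi(\rho_i)$ converges to $\bv\in\MZ$.
Put $r_i=r(q_i)$. Along a subsequence, $2\vartheta(\rho_i)/r_i$ converges
pointwise to a function $\ell$ that is realized by $\bv$, and $\rho_i\to[\ell]$ in
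$\BX$.
\end{proposition}

\subsection{The limiting pseudo-metric}\label{sec:pseudo}
Let $u_i:\tM\to\HH$ be the harmonic map of $q_i$. By hypothesis $r_i\to\infty$,
and $\tau_i=r_i^{-2}u_i^*g_{\HH}$ converges uniformly to $\bv\otimes\bv$. So the
$\Gamma$--invariant pseudo-metrics
\[
d_i(x,y)=r_i^{-1}d_{\HH}\bigl(u_i(x),u_i(y)\bigr)
\]
are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges
locally uniformly to an invariant pseudo-metric $d_\infty$. For each path $c$ from
$x$ to $y$ we have $d_i(x,y)\le\int\tau_i(\dot c,\dot c)^{1/2}dt$, and so
\begin{equation}\label{eq:upper}
d_\infty(x,y)\le\int_c|\bv| .
\end{equation}

Next we compare distances with traces. A point $o\in\HH$ is a Hermitian metric on
$\mathbb C^2$, and the corresponding operator norm satisfies
$d_{\HH}(o,ao)=2\log\|a\|$ for $a\in\SLC$. Since $\|a\|\ge1$ and
$a^2=(\tr a)a-1$, we have
\[
\|a^2\|/\|a\|\le|\tr a|+2\le4\|a\| .
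\]
Apply this with $a=\rho_i(\gamma)$ and $o=u_i(x)$. It shows that
$2\vartheta(\rho_i)(\gamma)/r_i$ is bounded for each $\gamma$. After passing to a
further subsequence, these functions converge to a limit $\ell:C\to[0,\infty)$,
and
\begin{equation}\label{eq:sandwich}
d_\infty(x,\gamma^2x)-d_\infty(x,\gamma x)\le\ell(\gamma)\le d_\infty(x,\gamma x)
\qquad(x\in\tM,\ \gamma\in\Gamma).
\end{equation}

\subsection{A maximum principle}
We now show that \eqref{eq:upper} is an equality for transversals.

\begin{lemma}\label{lem:max}
Fix $y\in\tM$ and put $f=d_\infty(y,\cdot)$. If $\psi$ is smooth near $x_0$ and
$f-\psi$ has a local maximum at $x_0$, then $|d\psi(x_0)|\ge|\bv(x_0)|$.
\end{lemma}

\begin{proof}
On $\HH$, the smooth function $\varphi=\cosh d_{\HH}(u_i(y),\cdot)$ has Hessian
$\varphi\,g_{\HH}$. Since $u_i$ is harmonic, it follows that
$\Delta(\varphi\circ u_i)=|du_i|^2\,\varphi\circ u_i$, where $\Delta$ is the trace
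of the Hessian. Hence $f_i=r_i^{-1}\log(\varphi\circ u_i)$ satisfies
\begin{equation}\label{eq:viscous}
r_i^{-1}\Delta f_i=\tr\tau_i-|df_i|^2 .
\end{equation}
Also $|f_i-d_i(y,\cdot)|\le r_i^{-1}\log2$, so $f_i\to f$ locally uniformly.

Adding the squared Riemannian distance from $x_0$ to $\psi$ makes the maximum
strict and does not change $d\psi(x_0)$. Then $f_i-\psi$ has local maxima at
points $x_i\to x_0$. At $x_i$ we have $df_i=d\psi$ and $\Delta f_i\le\Delta\psi$,
so \eqref{eq:viscous} gives
\[
\tr\tau_i(x_i)-|d\psi(x_i)|^2\le r_i^{-1}\Delta\psi(x_i).
\]
The left side tends to $|\bv(x_0)|^2-|d\psi(x_0)|^2$, and the right side tends to
zero.
\end{proof}

\begin{lemma}\label{lem:geodesic}
If $c$ is a transversal in $\tM$ from $y$ to $z$, then $d_\infty(y,z)=\int_c|\bv|$.
\end{lemma}

\begin{proof}
Parametrize $c$ by $[0,L]$ so that $|\bv(\dot c)|=1$, and put
$f=d_\infty(y,\cdot)$. For $0<2\epsilon<L$ define
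\[
\chi(t)=\sqrt{\epsilon^2+(t-2\epsilon)^2},\qquad F(t)=f(c(t))-\chi(t).
\]
Note that $|\chi'|<1$.

Suppose that $F$ has a maximum at some $t_0\in(0,L)$. Near $x_0=c(t_0)$ write
$\bv=\pm dh$, with $h(c(t))=t$, and use $h$ as one coordinate of a chart. Each $x$
near $x_0$ is joined to $c(h(x))$ by a segment in a level set of $h$. So
$f(x)=f(c(h(x)))$ by \eqref{eq:upper}. Thus $f-\chi\circ h=F\circ h$ has a local
maximum at $x_0$, although $|d(\chi\circ h)|<|\bv|$ there. This contradicts
Lemma~\ref{lem:max}.

The maximum of $F$ is therefore attained at an endpoint. Since
$F(0)<-\epsilon\le F(2\epsilon)$, it is attained at $L$. Hence
$f(z)\ge\chi(L)-\epsilon\ge L-3\epsilon$. Letting $\epsilon\to0$ gives
$d_\infty(y,z)\ge L$, and \eqref{eq:upper} is the reverse inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Lift a loop $c$ to a path from $x$ to $\gamma x$, and let $L=\int_c|\bv|$. By
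\eqref{eq:upper} and \eqref{eq:sandwich}, $\ell(c)\le d_\infty(x,\gamma x)\le L$.
If $c$ is a closed transversal, then $c$ traversed twice lifts to a transversal
from $x$ to $\gamma^2x$. Lemma~\ref{lem:geodesic} gives
$d_\infty(x,\gamma^2x)=2L$, and then \eqref{eq:sandwich} gives $\ell(c)\ge L$.
So $\bv$ realizes $\ell$.

By Proposition~\ref{prop:area}, $\ell\not\equiv0$, and hence
$[\vartheta(\rho_i)]\to[\ell]$. Finally, $\rho_i$ leaves every compact set,
because $r\circ\Xi$ is continuous and $r_i\to\infty$.
\end{proof}

\section{Proofs of the main theorems}

We first extend $\Xi$ to the boundary using Sections~\ref{sec:area} and
\ref{sec:limit}. We then identify the extension with $\BXi$, and finally prove
Theorem~\ref{thm:leaf}.

\subsection{Continuity and surjectivity}

\begin{proposition}\label{prop:extend}
For each $p=[\ell]\in\partial\BX$, exactly one form $\bv_p\in\MZ$ realizes a
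positive multiple of $\ell$. Extending $\Xi$ by $p\mapsto\bv_p$ gives a continuous
surjection $\BX\to\BM$.
\end{proposition}

\begin{proof}
Let $\rho_i\in\cX$ converge to $p$. Since $\Xi$ is a homeomorphism, no subsequence
of $\Xi(\rho_i)$ converges in $\MM$. By Theorem~\ref{thm:taubes}, every
subsequence has a further subsequence converging to some $\bv\in\MZ$. By
Proposition~\ref{prop:limit} and the uniqueness of limits in $\BX$, this $\bv$
realizes a positive multiple of $\ell$. Corollary~\ref{cor:unique} allows only one
such form, which we call $\bv_p$. We have shown that
\begin{equation}\label{eq:seq}
\Xi(\rho_i)\to\bv_p\quad\text{whenever $\rho_i\in\cX$ and $\rho_i\to p$}.
\end{equation}
In particular $\bv_p\in\BM$.

The extension is continuous on the open set $\cX$. Let $p\in\partial\BX$ and
$\epsilon>0$. By \eqref{eq:seq} and first countability, $p$ has an open
neighborhood $W$ with $\Xi(W\cap\cX)\subset U_\epsilon(\bv_p)$. Each boundary point
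$p'\in W$ is the limit of a sequence in $W\cap\cX$, so \eqref{eq:seq} gives
$\bv_{p'}\in U_{2\epsilon}(\bv_p)$. This proves continuity at $p$.

Every $\bv\in\partial\BM$ is the limit of a sequence $\Xi(\rho_i)$. By
Proposition~\ref{prop:limit}, a subsequence of $\rho_i$ converges to a boundary
point $p=[\ell]$ such that $\bv$ realizes $\ell$. So $\bv=\bv_p$, and the extension
is surjective.
\end{proof}

\subsection{Identification of the boundary map}\label{sec:identify}

\begin{lemma}\label{lem:dirichlet}
Suppose that $\bv\in\MZ$ realizes $\ell$. Let $w$ be an equivariant Lipschitz map
to a complete $\Gamma$--tree with length function $\ell$. If $E(w)\le1$, then
$\nabla w=\bv$.
\end{lemma}

\begin{proof}
If a loop $c$ lifts to a path from $x$ to $\gamma x$, then $\ell(c)$ is at most
the distance from $w(x)$ to $w(\gamma x)$. Since $w$ is Lipschitz, this distance
is at most $\int N_w(\dot c)\,dt$. So Proposition~\ref{prop:area} applies to
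$N_w$, and by \eqref{eq:tensor}
\[
1\le\int_M G_w(\bv^\sharp,\bv^\sharp)^{1/2}
\le\int_M|\bv|\,(\tr G_w)^{1/2}\le E(w)^{1/2}\le1 .
\]
Equality holds throughout. Hence $\tr G_w=|\bv|^2$ and
$G_w(\bv^\sharp,\bv^\sharp)=|\bv|^4$ almost everywhere. Since $G_w\ge0$, this
forces $G_w=\bv\otimes\bv$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:char}]
By Proposition~\ref{prop:extend}, it remains to show that $\MH(p)$ is defined and
equals $\bv=\bv_p$ for each $p\in\partial\BX$. Choose a sequence in $\cX$
converging to $p$. Let $d_\infty$ and $\ell$ be as in Section~\ref{sec:pseudo}, so
that $p=[\ell]$ and $\bv$ realizes $\ell$.

The space $\HH$ satisfies the inequality in (T1) up to an additive constant, and
$r_i\to\infty$. So the metric quotient of $(\tM,d_\infty)$ is a $\Gamma$--tree.
Let $\MT_\infty$ be its completion and $u_\infty:\tM\to\MT_\infty$ the projection.
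The length function of this tree is $\ell$. It is at least $\ell$ by the upper
bound in \eqref{eq:sandwich}. Where it is positive, it is at most $\ell$ by the
lower bound, applied at a point of the line in (T2). By \eqref{eq:upper} we have
$N_{u_\infty}(\xi)\le|\bv(\xi)|$, so $E(u_\infty)\le1$. Lemma~\ref{lem:dirichlet}
now gives $\nabla u_\infty=\bv$. (The map $u_\infty$ is the limit map of
\cite{DDW1}, so this also justifies the remark after Theorem~\ref{thm:leaf}.)

Suppose that $\ell$ is non-abelian. By (T3), $\MT_\ell$ embeds equivariantly in
$\MT_\infty$ as a closed subtree. The nearest point projection to this subtree is
equivariant and $1$--Lipschitz. Composing $u_\infty$ with it gives an equivariant
map to $\MT_\ell$ of energy at most $1$. So every harmonic map $w:\tM\to\MT_\ell$
has $E(w)\le1$, and Lemma~\ref{lem:dirichlet} gives $\nabla w=\bv$. Thus $\MH(p)$
is defined and equals $\bv$.

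Suppose that $\ell=|\mu|$. Then $\ell(c)=|\int_cv_\mu|\le\int_c|v_\mu|$ for every
loop $c$, with equality if $v_\mu(\dot c)$ has constant sign. So $\pm v_\mu$
realizes $\ell$, and Corollary~\ref{cor:unique} gives $\MH(p)=\bv$.
\end{proof}

\subsection{The leaf space}
Nothing above depends on this subsection.

\begin{lemma}\label{lem:tree}
$\MT_\bv$ is an $\R$--tree.
\end{lemma}

\begin{proof}
All distances in this proof refer to $d_\bv$. Let $a,b:\tM\to\R$ be
$1$--Lipschitz for $d_\bv$. Any loop in $\tM$ bounds a Lipschitz disk
$\Psi:D^2\to\tM$. Since $\bv$ is continuous, at almost every point the
differentials of $a\circ\Psi$ and $b\circ\Psi$ vanish on the kernel of
$\Psi^*\bv$. Their wedge product is therefore zero, and Stokes' theorem gives
$\oint a\,db=0$ on every loop.

Call a path $c$ from $x$ to $y$ \emph{$\epsilon$--short} if
$\int_c|\bv|\le d_\bv(x,y)+\epsilon$. We claim that each point $p$ of such a path
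lies within $\epsilon$ of any other path $c'$ from $x$ to $y$. Let
$\delta=d_\bv(p,c')$, and take $a=\max\{\delta-d_\bv(p,\cdot),0\}$ and
$b=d_\bv(x,\cdot)$. Along $c$ put $ds=|\bv(\dot c)|\,dt$. The measure $ds-db$ is
nonnegative and has mass at most $\epsilon$. The function $a$ vanishes on $c'$,
and along $c$ it rises from $0$ to $\delta$ and returns to $0$. Hence
\[
0=\int_ca\,db\ge\int_ca\,ds-\delta\epsilon\ge\int_ca\,|da|-\delta\epsilon
\ge\delta^2-\delta\epsilon ,
\]
which proves the claim.

Join each pair of four given points $o,x,y,z$ by an $\epsilon$--short path
$c_{ox},c_{xy},\dots$. By the claim and connectedness, some point $p$ of $c_{xz}$
lies within $\epsilon$ of both $c_{ox}$ and $c_{oz}$. The triangle inequality then
gives $d_\bv(o,p)\le(x|z)_o+3\epsilon$. The point $p$ also lies within $\epsilon$
of $c_{xy}\cup c_{yz}$, and every point of that union is at distance at least
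$\min\{(x|y)_o,(y|z)_o\}-\epsilon/2$ from $o$. Letting $\epsilon\to0$ gives the
inequality in (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaf}]
For $x\in\tM$, the Lipschitz function $k=d_\MT(u(x),u(\cdot))$ satisfies
$|dk(\xi)|\le|\bv(\xi)|$ at almost every point, by \eqref{eq:tensor}. Since $\bv$
is continuous, mollifying $k$ in charts shows that $k(y)\le\int_c|\bv|$ for every
path $c$ from $x$ to $y$. So $d_\MT(u(x),u(y))\le d_\bv(x,y)$. Thus
$u=f\circ\pi_\bv$ for a unique map $f$, which is equivariant and $1$--Lipschitz.
It follows that $\bv\otimes\bv=G_u\le G_{\pi_\bv}\le\bv\otimes\bv$, that is,
$\nabla\pi_\bv=\nabla u$.

Harmonicity follows as in \cite{HWZ}. The map $f$ extends to the completion of
$\MT_\bv$, and any equivariant map $w$ to this completion satisfies
$E(w)\ge E(f\circ w)\ge E(u)=E(\pi_\bv)$.
\end{proof}

\end{document}
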